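# Julia sets of transcendental Hénon maps are connected and have dimension at least three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A transcendental Hénon map is an automorphism
$$F(z,w)=(f(z)-\delta w,\ z)$$
of $\mathbb C^2$, with $f$ transcendental entire and $\delta\ne0$. Its Fatou set is the set where $(F^n)_{n\ge0}$ is locally normal as a sequence of maps to $\mathbb P^2$. The Julia set $J$ is the complement. Using the one-point compactification instead of $\mathbb P^2$ gives a second Julia set $\widehat J\subset J$. For general automorphisms the two can differ [1, §2]. We write $J^-$ for the Julia set of $F^{-1}$.

### Known results

Arosio, Benini, Fornæss and Peters proved that $J$ is non-empty and has no isolated points; this is the main theorem of [2]. They also proved that Fatou components are pseudoconvex. The absence of isolated points in $\widehat J$ goes back to Fornæss and Sibony [11]. The sequel [3] shows that $F$ has infinite entropy and infinitely many cycles of every period at least 3.

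To my knowledge these are the strongest general results on $J$. Pseudoconvexity alone gives neither connectedness nor a dimension bound above 2, as a pair of parallel complex lines shows. The following questions were left open in [2].

- Are the components of $\mathbb C^2\setminus\widehat J$ pseudoconvex?
- Must $J$ either equal $\mathbb C^2$ or have empty interior?

### New results

**Theorem A.** *Every transcendental Hénon map has saddle periodic points and satisfies the following.*

1. *$J=\overline{W^s(p)}$ for every saddle periodic point $p$. In particular, $J$ is connected.*
2. *For every open ball $B$ meeting $J$, the three-dimensional Hausdorff measure $\mathcal H^3(J\cap B)$ is positive.*
3. *$J=\widehat J$. Hence the components of $\mathbb C^2\setminus\widehat J$ are pseudoconvex.*
4. *$J$ is the boundary of the escaping set, of the set of points with bounded forward orbit, and of every Fatou component meeting $J^-$. In particular, $J$ is nowhere dense if $F$ has an attracting cycle.*

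Parts 1 and 2 strengthen the main theorem of [2], and part 3 answers the first question. The dimension bound is sharp, and the second question has a negative answer.

**Theorem B.** *There is a transcendental Hénon map with $\dim_H J=3$.*

**Theorem C.** *For every $|\delta|>1$ there is a transcendental Hénon map with Jacobian $\delta$ whose Julia set has non-empty interior but is not $\mathbb C^2$.*

Theorem A follows from a two-dimensional version of the blow-up property of Julia sets.

**Theorem D.** *Let $\alpha:U\to\mathbb C^2$ and $\beta:U'\to\mathbb C^2$ be holomorphic maps on domains in $\mathbb C^k$ and $\mathbb C^{k'}$. Suppose that neither $(F^n\circ\alpha)_{n\ge0}$ nor $(F^{-n}\circ\beta)_{n\ge0}$ is normal as a sequence of maps to $\mathbb P^2$. Then $F^n(\alpha(U))\cap\beta(U')\neq\varnothing$ for all large $n$.*

For polynomial Hénon maps, A(1) is due to Bedford and Smillie [6]. Their proof uses Green currents, which are unavailable here. Theorems A(2) and B are analogues of one-variable theorems of Baker [5] and Bishop [9].

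We use horizontal curves as in [10] and adapt the fast escaping set of [8, 14]. The dichotomy for rescalings in §5 comes from [3], where it is credited to Wendt. The main new step is Proposition 6: non-normality forces the forward images of $\alpha$ to contain horizontal curves at *every* large scale.

## 2. Preliminaries

Write $\|(z,w)\|=\max(|z|,|w|)$, and $D(a,r)$ for an open disc. Orbits are written $F^n(x)=(z_n,z_{n-1})$, so that
$$z_{n+1}+\delta z_{n-1}=f(z_n).$$
Let $\sigma(z,w)=(w,z)$. Then $F_*=\sigma F^{-1}\sigma$ is the transcendental Hénon map with data $(f/\delta,1/\delta)$.

Put $M(r)=\max_{|z|=r}|f(z)|$ and $\mu(r)=M(r)+|\delta|r$. Then $\mu\sim M$, the function $\log\mu(r)$ is convex in $\log r$, and $\log\mu(r)/\log r\to\infty$. Hence $\mu(sr)/\mu(r)\to\infty$ for fixed $s>1$. For $R_0$ large and $r'\ge r\ge R_0$,
$$\mu(r)\ge 2r,\qquad \frac{\mu(r')}{\mu(r)}\ge\Big(\frac{r'}r\Big)^2,\qquad \|x\|<r\ \Rightarrow\ \|F(x)\|<\mu(r).\tag{1}$$

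We use the following consequence of Hurwitz's theorem [1, §2].

**(H)** A locally uniform limit in $\mathbb P^2$ of holomorphic maps from a domain to $\mathbb C^2$ takes values either only in $\mathbb C^2$ or only in the line at infinity.

### Islands

Call a sequence of holomorphic functions of one variable *wild at $b$* if no subsequence is normal on any neighbourhood of $b$. By Marty's criterion, a sequence that is normal on no neighbourhood of $b$ has a subsequence that is wild at $b$.

An *island of $g$ in $D$ over $D'$* is a component of $g^{-1}(D')$ that is relatively compact in $D$.

**Ahlfors' theorem.** *Let $D_1,D_2\subset\mathbb C$ be discs with disjoint closures. The holomorphic functions on a domain $D$ that have no island over $D_1$ and none over $D_2$ form a normal family.*

This is the Scheibensatz for three discs, the third containing $\infty$; see [4] and [7, §§2–3]. So if $(g_j)$ is wild at a point of $D$, then for all large $j$ the function $g_j$ has an island in $D$ over $D_1$ or $D_2$.

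### Horizontal curves

A *horizontal curve over a disc $D$* is a non-empty, bounded, closed analytic subset $V\subset D\times\mathbb C$ of pure dimension one. Its *height* is $\sup_V|w|$. It is a finite branched cover of $D$, so it is the zero set of a monic polynomial $\prod_i(w-w_i(z))$ with coefficients holomorphic on $D$. It restricts to a horizontal curve over any smaller disc. A *vertical curve* is the image of a horizontal curve under $\sigma$.

**Lemma 1.**

(a) *Let $V$ be horizontal over $D$, with $|w-c|\le h$ on $V$. Suppose $f$ has an island in $D$ over $D(v,\eta+|\delta|h)$. Then $F(V)$ contains a horizontal curve over $D(v-\delta c,\eta)$ whose second coordinate lies in $D$.*

(b) *Let $V$ be horizontal over $D$, with second coordinate in a compact subset of $D'$. Let $V'$ be vertical over $D'$, with first coordinate in a compact subset of $D$. Then $V\cap V'\ne\varnothing$.*

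*Proof.* (a) Let $W$ be the island. On $V\cap(\partial W\times\mathbb C)$ we have $|f(z)-\delta w-(v-\delta c)|\ge\eta$. So the part of $F(V\cap(W\times\mathbb C))$ over $D(v-\delta c,\eta)$ is closed there. It is also bounded and analytic of pure dimension one.

To see that it is non-empty, consider the holomorphic functions
$$\prod_i\big(f(z)-v-s\delta(w_i(z)-c)\big),\qquad 0\le s\le1.$$
They do not vanish on $\partial W$. There is a zero in $W$ for $s=0$, hence also for $s=1$.

(b) Let $V'$ be given by $\prod_k(z-\zeta_k(w))$, and let $c$ be the centre of $D$. The holomorphic functions
$$\prod_{i,k}\big(z-c-s(\zeta_k(w_i(z))-c)\big),\qquad 0\le s\le 1,$$
have all their zeros in a fixed compact subset of $D$. There is a zero for $s=0$, hence also for $s=1$. ∎

## 3. Wide sets

**Definition.** A set $X\subset\mathbb C^2$ is *$r$-wide* if, whenever $|a|,|b|\le3$ and $|a-b|\ge1$, it contains a horizontal curve of height at most $r^2$ over $D(ra,r/4)$ or over $D(rb,r/4)$.

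Taking $a=3$ and $b=-3$ shows that an $r$-wide set contains a point of norm at least $3r$.

**Lemma 2.** *Let $(u_j,v_j)$ be holomorphic maps from the unit disc into sets $X_j$. If $|v_j|\le r_j^2$ and $(u_j/r_j)$ is wild at $0$, then $X_j$ is $r_j$-wide for all large $j$.*

*Proof.* Otherwise, along a subsequence, wideness fails for pairs $(a_j,b_j)\to(a,b)$. For large $j$, the function $u_j/r_j$ has an island over $D(a,1/3)$ or $D(b,1/3)$, say the former. The map $(u_j,v_j)$ sends this island properly into $D(r_ja,r_j/3)\times\mathbb C$. Its image is therefore a horizontal curve of height at most $r_j^2$. Since $D(a_j,1/4)\subset D(a,1/3)$ for large $j$, this is a contradiction. ∎

**Lemma 3.**

(a) *Let $D_1,D_2$ be discs with disjoint closures. For all large $r$ and every $r$-wide set $X$, the set $F(X)$ contains a horizontal curve of height at most $4r$ over $\mu(r)D_1$ or $\mu(r)D_2$.*

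(b) *For all large $r$, if $X$ is $r$-wide then $F(X)$ is $\mu(r)$-wide.*

*Proof.* (a) Suppose this fails for sets $X_j$ and radii $r_j\to\infty$. Put $g_j(z)=f(r_jz)/\mu(r_j)$. Then $g_j\to0$ locally uniformly in the unit disc, while $\max_{|z|=s}|g_j|\to\infty$ for every $s>1$.

We claim that a subsequence is wild at two points $a,b$ with $|a|,|b|\le3$ and $|a-b|\ge1$. After passing to a subsequence, one of the following holds for all $j$.

- *$\min|g_j|\le1$ on each of the circles $|z|=2$ and $|z|=3$.* Then no subsequence is normal on a connected neighbourhood of either circle, since a limit could be neither finite nor identically $\infty$. We obtain a wild point on each circle.
- *$|g_j|>1$ on the circle $|z|=s$, for a fixed $s\in\{2,3\}$.* Then no subsequence is normal on a connected neighbourhood of $[0,s]$ or of $[-s,0]$, since a limit would vanish identically. We obtain wild points in $[1,s]$ and $[-s,-1]$.

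This proves the claim. Passing to a further subsequence, $X_j$ contains a horizontal curve of height at most $r_j^2$ over, say, $D(r_ja,r_j/4)$.

Enlarge $D_1,D_2$ slightly to concentric discs $D_1',D_2'$ with disjoint closures. For large $j$, the function $g_j$ has an island in $D(a,1/4)$ over $D_1'$ or $D_2'$. Since $r_j^2=o(\mu(r_j))$, Lemma 1(a) gives the required curve, a contradiction.

(b) Otherwise there are $r_j\to\infty$ and failing pairs $(a_j,b_j)\to(a,b)$. This contradicts (a) for the discs $D(a,1/3)$ and $D(b,1/3)$. ∎

Increase $R_0$ so that Lemma 3(b) holds for $r\ge R_0$.

## 4. Non-normality gives wideness at every scale

Let $\mu^n$ denote the $n$-th iterate of $\mu$. Define
$$A_\ell=\{x:\|F^{n+\ell}(x)\|\ge\mu^n(R_0)\text{ for all }n\ge0\},\qquad A=\bigcup_{\ell\ge0}A_\ell .$$
Each $A_\ell$ is closed and consists of escaping points. By (1), the inequality for $n+1$ implies the inequality for $n$.

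Let $\alpha:U\to\mathbb C^2$ be holomorphic, and put $\Phi_n=F^n\circ\alpha=(z_n,z_{n-1})$. Let $J(\alpha)\subset U$ be the set of points with no neighbourhood on which $(\Phi_n)$ is normal.

**Lemma 4.** *If $J(\alpha)\neq\varnothing$, then $\alpha(U)$ meets $A$.*

*Proof.* We use Brody–Zalcman rescaling. Take a ball $B\Subset U$ centred at a point of $J(\alpha)$, and put
$$\lambda_{j,n}(t)=\frac{\|D\Phi_n(t)\|}{j+\|\Phi_n(t)\|}.$$
For fixed $j\geq1$ this dominates the Fubini–Study derivative of $\Phi_n$, up to a constant. So we can choose $n_j$ such that the maximum of $\operatorname{dist}(t,\partial B)\,\lambda_{j,n_j}(t)$ on $\overline B$ is at least $j$.

Let the maximum be attained at $t_j$, and put $\lambda_j=\lambda_{j,n_j}(t_j)$. Then $\lambda_{j,n_j}\le2\lambda_j$ within distance $j/(2\lambda_j)$ of $t_j$. Choose a unit vector $e_j$ realizing $\|D\Phi_{n_j}(t_j)\|$, and set
$$\varphi_j(\tau)=\Phi_{n_j}(t_j+\tau e_j/\lambda_j),\qquad r_j=j+\|\varphi_j(0)\|.$$
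Then $\|\varphi_j'(0)\|=r_j$, and $\|\varphi_j'\|\le2(j+\|\varphi_j\|)$ for $|\tau|<j/2$. By Gronwall's inequality,
$$\|\varphi_j(\tau)\|\le r_je^{2|\tau|}\le r_j^2\qquad\text{for }|\tau|<T_j:=\tfrac12\log j .$$

The map $\tau\mapsto\varphi_j(T_j\tau)/r_j$ has norm at most 1 at the origin, and its derivative there has norm $T_j\to\infty$. So along a subsequence one of its coordinates is wild at $0$. By Lemma 2, for arbitrarily large $j$, either $\Phi_{n_j}(B)$ or $\sigma\Phi_{n_j}(B)$ is $r_j$-wide.

The second alternative is impossible for large $j$. Indeed, Lemma 3(b) for $F_*$ would show that the fixed bounded set
$$F_*^{n_j}\big(\sigma\Phi_{n_j}(B)\big)=\sigma\alpha(B)$$
is $r$-wide for some $r\ge r_j$.

Hence some $\Phi_\ell(B)$ is $r$-wide with $r\ge R_0$. Then $\Phi_{n+\ell}(B)$ is $\mu^n(r)$-wide for all $n$. The nested compact sets $\{t\in\overline B:\|\Phi_{n+\ell}(t)\|\ge\mu^n(R_0)\}$ are therefore non-empty, and so is their intersection. ∎

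**Lemma 5.** *Let $V$ be a component of $U\setminus J(\alpha)$. If $\alpha(V)$ meets $A_\ell$, then $\alpha(V)\subset A_{\ell+1}$.*

*Proof.* Suppose $t_1,t_2\in V$, with $\alpha(t_1)\in A_\ell$ and $\alpha(t_2)\notin A_{\ell+1}$. For large $n$, the norm of $\Phi_{n+\ell+1}$ is at least $\mu^{n+1}(R_0)$ at $t_1$ and less than $\mu^n(R_0)$ at $t_2$. Hence
$$\log^+\|\Phi_n(t_2)\|\,/\log\|\Phi_n(t_1)\|\to0.\tag{2}$$

Take a subsequence converging on $V$. By (H), the limit maps into the line at infinity. So near each point of $V$ one coordinate of $\Phi_n$ has modulus at least $\|\Phi_n\|/2$ for large $n$. Thus, locally, $\log\|\Phi_n\|$ tends to infinity and is within $\log2$ of a positive pluriharmonic function. Harnack's inequality along a chain of balls from $t_1$ to $t_2$ contradicts (2). ∎

**Proposition 6.** *If $J(\alpha)\ne\varnothing$, then for every sufficiently large $r$ some $\Phi_n(U)$ is $r$-wide.*

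*Proof.* We first find $t\in J(\alpha)$ with $\alpha(t)\in A$. Take the point of $\alpha^{-1}(A)$ given by Lemma 4. If it lies in a component $V$ of $U\setminus J(\alpha)$, replace it by a point of $\partial V\cap U$, using Lemma 5 and the closedness of $A_{\ell+1}$.

Translating, and replacing $\alpha$ by some $\Phi_\ell$, we may assume that $0\in J(\alpha)$ and $\alpha(0)\in A_0$. By (1), the numbers $\mu^{-n}(\|\Phi_n(0)\|)$ decrease to a limit $\gamma\ge R_0$.

**Claim.** *For each $\gamma'\in(\gamma,\mu(\gamma))$ there are arbitrarily large $n$ such that $\Phi_n(U)$ is $r$-wide for all $r\in[\mu^{n-1}(\gamma'),\,2\mu^n(\gamma)]$.*

Put $s_n=\mu^{n-1}(\gamma')$ and $S_n=\mu^n(\gamma)$. By (1), $S_n/s_n\to\infty$. For some $n_0$ we have $\|\Phi_{n_0}\|<\mu^{n_0}(\gamma')$ on a ball $B$ about $0$. By (1), this persists for all $n\ge n_0$. So for large $n$,
$$|z_{n-1}|\le s_n\ \text{ on }B,\qquad |z_n(0)|=\|\Phi_n(0)\|\ge S_n .$$

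If $|z_n|\ge s_n$ held on a fixed neighbourhood of $0$ for all large $n$, then $\Phi_n=[1:z_{n-1}/z_n:1/z_n]$ would be normal there. Hence there are $n_j\to\infty$ and $t_j\to0$ with $|z_{n_j}(t_j)|<s_{n_j}$.

Choose any $r_j\in[s_{n_j},2S_{n_j}]$. The function $|z_{n_j}|/r_j$ is at most $1$ at $t_j$ and at least $1/2$ at $0$. The ratio of the first value to the second tends to $0$. So the spherical distance between these values is bounded below.

Restrict $\Phi_{n_j}$ to $B\cap\mathbb Ct_j$, identified linearly with the unit disc. Then $(z_{n_j}/r_j)$ is wild at $0$, and $|z_{n_j-1}|\le r_j$. By Lemma 2, $\Phi_{n_j}(U)$ is $r_j$-wide for large $j$. Since the choice of $r_j$ was arbitrary, the Claim follows.

Apply the Claim once to get $k_1$ such that $\Phi_{k_1}(U)$ is $r$-wide for all $r\in[S_{k_1},2S_{k_1}]$. Now choose $\gamma'\in(\gamma,\mu(\gamma))$ with $\mu^{k_1}(\gamma')\le2S_{k_1}$. By Lemma 3(b), for every $n\ge k_1$ the set $\Phi_n(U)$ is $r$-wide for all $r\in[\mu^n(\gamma),\mu^n(\gamma')]$.

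Apply the Claim again with this $\gamma'$. We obtain $n\ge k_1$ such that $\Phi_n(U)$ is $r$-wide for all
$$r\in[\mu^{n-1}(\gamma'),\mu^n(\gamma')].$$
By Lemma 3(b), the same holds for all larger $n$. These intervals cover a half-line. ∎

## 5. Proof of Theorem D

By the Casorati–Weierstrass theorem there are $\zeta_j\to\infty$ with $|f(\zeta_j)|\le1$. Put $\rho_j=|\zeta_j|$. We may assume $\zeta_j/\rho_j\to\zeta$, where $|\zeta|=1$. Define
$$f_j(z)=f(\rho_jz)/\rho_j,\qquad F_j(z,w)=\rho_j^{-1}F(\rho_jz,\rho_jw)=(f_j(z)-\delta w,\ z).$$

Apply Proposition 6 with $r=\mu^{-1}(\rho_j)=o(\rho_j)$, followed by Lemma 3(a). We obtain sets $X_j=\rho_j^{-1}F^{n_j}(\alpha(U))$ with the following property.

**(∗)** Fix $h>0$ and finitely many discs with pairwise disjoint closures. For large $j$, the set $X_j$ contains horizontal curves of height at most $h$ over all but at most one of these discs.

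The same argument for $F_*$ and $\sigma\beta$ gives sets $Y_j=\rho_j^{-1}F^{-m_j}(\beta(U'))$ satisfying (∗) with vertical curves. It suffices to find one $j$ such that
$$F_j^k(X_j)\cap Y_j\ne\varnothing\quad\text{for all }k\ge3.\tag{3}$$

**Case 1: some subsequence of $(f_j)$ is wild at five distinct points.** Pass to it, and let $E$ be the set of these five points. Put $E'=\{b+\delta b':b,b'\in E\cup\{0\}\}$. Choose $\eta>0$ so that the closed discs of radius $(2+|\delta|)\eta$ about the points of $E'$ are pairwise disjoint.

By Ahlfors' theorem and (∗), we can fix $j$ with these properties:

- For each $b\in E$ there is $e(b)$ such that $f_j$ has an island in $D(b,\eta)$ over $D(v,(1+|\delta|)\eta)$ for every $v\in E'\setminus\{e(b)\}$.
- For all $b\in E$ except possibly one, $e_X$, the set $X_j$ contains a horizontal curve over $D(b,\eta)$ with $|w|\le\eta$.
- For all $b\in E$ except possibly one, $e_Y$, the set $Y_j$ contains a vertical curve over $D(b,2\eta)$ with $|z|\le\eta/2$.

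Let $k\ge2$ and put $b_{-1}=b_{k+1}=0$. We choose $b_0,\dots,b_k\in E$ such that
$$b_0\ne e_X,\qquad b_k\ne e_Y,\qquad b_{i+1}+\delta b_{i-1}\ne e(b_i)\quad(0\le i\le k).$$
To do this, choose $b_0,\dots,b_{k-2}$ successively, avoiding at most one value each time. Four conditions remain on the pair $(b_{k-1},b_k)$: those with $i=k-2,k-1,k$, and $b_k\ne e_Y$. Each excludes at most 5 of the 25 pairs, so a choice exists.

By Lemma 1(a) and induction on $i\le k+1$, the set $F_j^i(X_j)$ contains a horizontal curve over $D(b_i,\eta)$ with $|w-b_{i-1}|\le\eta$. For $i=k+1$, this curve meets the vertical curve in $Y_j$ over $D(b_k,2\eta)$, by Lemma 1(b). This proves (3).

**Case 2: no such subsequence exists.** Pass to a subsequence whose set $E$ of wild points has maximal cardinality. Then $E$ is finite and the subsequence is normal on $\mathbb C\setminus E$, so we may assume that it converges there. The limit is $\infty$, because $\max_{|z|=s}|f_j|\to\infty$ for every $s>0$.

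On the other hand, $f_j(0)\to0$ and $f_j(\zeta_j/\rho_j)\to0$. Consider small circles about $0$ and $\zeta$ that avoid $E$. Since $f_j\to\infty$ on them, for any fixed $K$ and large $j$ the function $f_j$ has islands over $D(0,K)$ in both $D(0,1/3)$ and $D(\zeta,1/3)$. The same holds for $f_j/\delta$.

By (∗), $X_j$ contains a horizontal curve of height at most 2 over one of these two discs. Apply Lemma 1(a) repeatedly, with $K=3+2|\delta|$. For every $k\ge1$, the set $F_j^k(X_j)$ then contains a horizontal curve over $D(0,3)$ of height at most 2. Likewise, $F_j^{-1}(Y_j)$ contains a vertical curve over $D(0,3)$ with $|z|\le2$. Lemma 1(b) gives (3). ∎

## 6. Proof of Theorem A

**Existence of saddles.** For $\delta\ne-1$ this is [1, Corollary 3.6]. For arbitrary $\delta$, [3, Theorem 1.1] gives a compact invariant set of positive topological entropy, hence a compactly supported ergodic measure of positive entropy. By Ruelle's inequality for $F$ and $F^{-1}$, this measure has a positive and a negative Lyapunov exponent. Each has real multiplicity two, so the measure is hyperbolic.

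Katok's closing lemma [12] then gives saddle cycles in any neighbourhood of its support. To apply these results on a compact manifold, extend $F$ from a large ball to a diffeomorphism of $S^4$.

**Parts 1 and 3.** Let $p$ be a saddle periodic point. A point $q\in W^s(p)$ has bounded forward orbit, while $DF^n(q)v$ is unbounded for every vector $v$ transverse to $W^s(p)$. By Cauchy's estimates, $q\in\widehat J$. Thus
$$\overline{W^s(p)}\subset\widehat J\subset J .$$

Conversely, let $B$ be a ball meeting $J$, and let $\alpha$ be its inclusion. Let $\beta$ parametrize a local stable manifold, with $\beta(0)=p$. The maps $F^{-n}\circ\beta$ have bounded values and unbounded derivatives at $0$, so they do not form a normal family. Theorem D, with $n$ a large multiple of the period, shows that $B$ meets $W^s(p)$.

Hence all three sets coincide. They are connected because $W^s(p)$ is. Pseudoconvexity in part 3 now follows from the pseudoconvexity of Fatou components [2].

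**Part 4.** Every ball meeting $J$ contains points with bounded orbit, by part 1, and escaping points, by Lemma 4. By (H), each of these two properties holds either everywhere or nowhere on a given Fatou component. This gives the first two boundary statements.

Let $\Omega$ be a Fatou component meeting $J^-$, and let $B$ be a ball meeting $J$. If $\Omega$ is periodic, apply Theorem D to the inclusions of $B$ and $\Omega$, with $n$ a multiple of the period. It shows that $B$ meets $\Omega$, so $J=\partial\Omega$. An attracting periodic point lies in $J^-$ and in a periodic Fatou component, so $J$ is nowhere dense whenever such a point exists.

If $\Omega$ is wandering, Theorem D shows that $B$ meets $F^{-n}(\Omega)$ for all large $n$. So $J$ is the boundary of $\bigcup_{n\ge0}F^{-n}(\Omega)$, and is again nowhere dense. **For a wandering component, part 4 is to be understood in this sense: it concerns the backward orbit of the component, and we do not claim $J=\partial\Omega$.**

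**Part 2.** Let $B$ be a ball meeting $J$.

*Suppose first that $A$ meets a component $V$ of $B\setminus J$.* Lemma 5 gives $\overline V\subset A$. Since $B$ meets $W^s(p)$, which is disjoint from $A$, the open set $B\setminus\overline V$ is non-empty.

Take small balls of equal radius in $V$ and in $B\setminus\overline V$. Each of the parallel segments joining corresponding points of these balls meets $\partial V\cap B\subset J$. So an orthogonal projection of $J\cap B$ to $\mathbb R^3$ has interior, and $\mathcal H^3(J\cap B)>0$.

*Otherwise $A\cap B\subset J$.* Choose $q\in W^s(p)\cap B$ and a complex linear function $\pi$ whose kernel is transverse to $W^s(p)$ at $q$. For $c$ near $\pi(q)$, the disc $L=B\cap\pi^{-1}(c)$ meets $W^s(p)$ transversally. So $(F^n|_L)$ is not normal, and Lemma 4 gives $x\in L\cap A_\ell$ for some $\ell$.

Let $C_n$ be the component containing $x$ of the compact set
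$$\{y\in\overline L:\|F^{n+\ell}(y)\|\ge\mu^n(R_0)\}.$$
Then $C_n$ meets $\partial L$. Otherwise it would have a neighbourhood $O\Subset L$ with $\|F^{n+\ell}\|<\mu^n(R_0)$ on $\partial O$, contradicting the maximum principle.

The $C_n$ are nested, so their intersection is a continuum in $A_\ell$ joining $x$ to $\partial L$. Hence $\mathcal H^1(J\cap B\cap\pi^{-1}(c))>0$ for an open set of $c$. Eilenberg's inequality [13, Theorem 7.7] states that
$$\int^*\mathcal H^1\big(J\cap B\cap\pi^{-1}(c)\big)\,d\mathcal H^2(c)\le C\,\mathcal H^3(J\cap B),$$
and this completes the proof. ∎

## 7. Proof of Theorem B

We use an infinite product in the style of Baker and Bishop. Let $\delta=1/100$ and let $N$ be a large integer. Define
$$d_m=N+m,\qquad q_0=300^N,\quad q_{m+1}=3q_m^{d_m},\qquad a_0=1,\quad a_{m+1}=q_ma_m,$$
$$f(z)=100^N(z^N-1)\prod_{k\ge1}(1-z/a_k).$$
Note that $q_m\ge300^{d_m}$. All implied constants below are independent of $N$ and $m$. By Theorem A(2), it suffices to prove $\dim_HJ\le3$.

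By induction, $100^N/(a_1\cdots a_m)=a_{m+1}(3a_m)^{-d_m}$. Therefore
$$f(z)=(-1)^ma_{m+1}\Big(\frac z{3a_m}\Big)^{d_m}(1-z^{-N})\prod_{k=1}^m\Big(1-\frac{a_k}z\Big)\prod_{k>m}\Big(1-\frac z{a_k}\Big).\tag{4}$$
For $2a_m\le|z|\le a_{m+1}/2$, this gives
$$|f(z)|\asymp a_{m+1}\Big(\frac{|z|}{3a_m}\Big)^{d_m},\qquad \frac{zf'(z)}{f(z)}=d_m+O(1).\tag{5}$$

Partition the plane into *rings* $\mathcal R_m$ and *gaps* $\mathcal G_m$:
$$\mathcal R_0=\{|z|\le4\},\qquad \mathcal R_m=\{a_m/2\le|z|\le4a_m\}\quad(m\ge1),$$
$$\mathcal G_m=\{4a_m<|z|<a_{m+1}/2\}\quad(m\ge0).$$
For $N$ large, (5) yields
$$10^4a_{m+1}\le|f|\le10^{-4}a_{m+2}\quad\text{on }\mathcal G_m.\tag{6}$$
If $u$ and $v$ lie in rings, and $j$ is the larger of their two indices, then
$$|u+\delta v|\le5a_j,\qquad\text{and}\qquad |u+\delta v|\ge a_j/400\ \text{ if }j\ge1.\tag{7}$$

**Step 1: orbits in $J$ eventually stay in the rings.** By (6), $F$ maps $\mathcal G_m\times D(0,a_{m+1})$ into $\mathcal G_{m+1}\times\mathcal G_m$. Subsequent iterates satisfy $|z_n|>|z_{n-1}|>1$, so these open sets lie in the Fatou set. Thus, along an orbit in $J$, the condition $z_n\in\mathcal G_m$ implies $|z_{n-1}|\ge a_{m+1}$.

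Similarly, if $z_n\in\mathcal G_m$ and $|z_{n+1}|<a_{m+1}$, then
$$z_{n-1}=100\,(f(z_n)-z_{n+1})\in\mathcal G_{m+1}.$$
By induction $z_0\in\mathcal G_{m+n}$. For a fixed orbit this is impossible when $n$ is large.

So for large $n$, if $z_n$ lies in a gap then $|z_{n\pm1}|>|z_n|$. In particular, two consecutive terms cannot both lie in gaps, so $z_{n\pm1}$ lie in rings. But then $f(z_n)=z_{n+1}+\delta z_{n-1}$ contradicts (6) and (7). Hence
$$J\subset\bigcup_{n\ge0}F^{-n}(S),\qquad S=\{x:\ z_n\text{ lies in a ring for all }n\ge-1\}.$$

**Step 2: expanding cells.** Consider an orbit in $S$, and $n\ge0$ with $z_n\in\mathcal R_m$ and $z_{n+1}\in\mathcal R_{m'}$. By (6) and the maximum principle, $|f(z_n)|\le10^{-4}a_{m+2}$. So by (7), one of the following holds:

- **(I)** $|f(z_n)|\le5a_m$ and $m'\le m$.
- **(O)** $|f(z_n)|\asymp a_{m+1}$ and $m'\le m+1$.

We cover the possible points $z_n\in\mathcal R_m$ by $O(d_m)$ discs $Q$, called *cells of level $m$*, such that
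$$|f(z)-f(z')|\ge(\Lambda(Q)+1)|z-z'|\ \text{ on }Q,\qquad\Lambda(Q)\ge q_m^{1/2}.\tag{8}$$

*Case (O).* On $|z|\le2a_m$ we have $|f|\lesssim(2/3)^{d_m}a_{m+1}$, so $|z_n|>2a_m$. Then (5) gives $\big||z_n|-3a_m\big|\lesssim a_m/d_m$. Cover this annulus by $O(d_m)$ discs centred in it, of radius $ca_m/d_m$, where $c$ is a small absolute constant. By (5), on each disc $f'$ differs from its central value by at most half the modulus of that value, and this modulus is $\asymp d_mq_m$. These *outer cells* satisfy (8) with $\Lambda(Q)\gtrsim d_mq_m$.

*Case (I), $m\ge1$.* Write $f=(z-a_m)h$. By (4), on $\mathcal R_m$ we have $|h|\gtrsim q_m6^{-d_m}$ and $|h'/h|\lesssim d_m/a_m$. Hence $|z_n-a_m|\lesssim50^{-d_m}a_m$. On this disc $f'/h(a_m)$ is close to 1. Since $q_m^{1/2}\geq 17^{d_m}$, this single cell satisfies (8).

*Case (I), $m=0$.* The point $z_n$ lies within $O(100^{-N})$ of an $N$-th root of unity. On each of these $N$ discs, the ratio of $f'$ to its central value is close to 1, and $|f'|\asymp N100^N$. Again (8) holds.

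**Step 3: covering $S$.** A *move* from level $m$ is a pair $(Q,m')$, where $Q$ is a cell of level $m$ and either $m'\le m$, or $m'=m+1$ and $Q$ is outer. Every orbit in $S$ follows a sequence of moves $(Q_i,m_{i+1})$ with $z_i\in Q_i\cap\mathcal R_{m_i}$.

Fix $s\in(1,2]$ and put $\omega_m=\max(a_m,a_{m_*})$, where $m_*$ is large depending on $s$. We claim that for every $m$,
$$\sum_{(Q,m')}\Big(\frac{\omega_{m'}}{\omega_m\Lambda(Q)}\Big)^s\le\frac12.\tag{9}$$
The terms with $\omega_{m'}\le\omega_m$ contribute $O(d_m^2q_m^{-1/2})$. This is at most $1/4$ for $N$ large, independently of $s$. The remaining terms have $m\ge m_*$, $m'=m+1$ and $Q$ outer. They contribute $O(d_m^{1-s})$, which is at most $1/4$ for $m_*$ large.

Fix the ring indices $m_{-1}$ and $m_0$. To a sequence of $n$ moves attach the number
$$\varepsilon=8\omega_{m_n}\Big/\prod_{i<n}\Lambda(Q_i).$$
By (9), the sum of $\varepsilon^s$ over all such sequences is at most $(8\omega_{m_0})^s2^{-n}$.

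Suppose two orbits follow the same $n$ moves, and put $\Delta_i=z_i-z_i'$. If $|\Delta_0|\ge|\Delta_{-1}|$, then (8) and induction give $|\Delta_{i+1}|\ge\Lambda(Q_i)|\Delta_i|$ for $0\le i<n$. Since $|\Delta_n|\le8\omega_{m_n}$, we have in all cases
$$|\Delta_0|\le\max(|\Delta_{-1}|,\varepsilon).$$

Divide $\mathcal R_{m_{-1}}$ into at most $C\varepsilon^{-2}$ pieces of diameter at most $\varepsilon$, where $C$ depends only on $m_{-1}$ and $n$ is large. The points following the given moves are then covered by $C\varepsilon^{-2}$ sets of diameter at most $\varepsilon$.

Summing over sequences and letting $n\to\infty$ shows that this part of $S$ has zero $\mathcal H^{2+s}$-measure. There are countably many pairs $(m_{-1},m_0)$, and $s>1$ is arbitrary. Hence $\dim_HS\le3$, and Step 1 gives $\dim_HJ\le3$. ∎

## 8. Proof of Theorem C

As in [2, §4], we combine Runge approximation with Baire's theorem. We work inside a family of maps that have a Fatou region whose preimages are confined.

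**The family.** Let $\kappa=|\delta|^{1/2}$, and fix a strictly decreasing sequence $(\theta_k)_{k\in\mathbb Z}$ in $(1,2)$. Put $\iota(k)=2k$ for $k\ge1$ and $\iota(k)=1-2k$ for $k\le0$. Define
$$b_k=T^{\iota(k)!},\qquad D_k=\overline D(b_k,\kappa^k\theta_k),\qquad \varepsilon_k=\kappa^{k+1}(\theta_{k-1}-\theta_{k+1}).$$
Take $T$ so large that the $D_k$ lie in disjoint annuli centred at $0$. Let $\mathcal F$ be the set of entire functions with
$$|f-b_{k+1}-\delta b_{k-1}|\le\varepsilon_k\quad\text{on }D_k,\ \text{ for all }k\in\mathbb Z .$$

This is a closed convex subset of the Fréchet space of entire functions, hence a Baire space. Repeated use of Runge's theorem gives an element for which all the inequalities are strict. By convexity, such *strict* elements are dense. Every $f\in\mathcal F$ is transcendental, because $\log|f(b_k)|/\log b_k\to\infty$ as $k\to+\infty$.

For $f\in\mathcal F$, the condition $z_n\in D_k$ implies
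$$|(z_{n+1}-b_{k+1})+\delta(z_{n-1}-b_{k-1})|\le\varepsilon_k.\tag{10}$$
Put $D_k'=D(b_k,\kappa^k(2-\theta_k))\subset D_k$. By (10) and the choice of $\varepsilon_k$,
$$F(D_k'\times D_{k-1}')\subset D_{k+1}'\times D_k',\qquad F^{-1}(D_{k+1}\times D_k)\subset D_k\times D_{k-1}.$$

The first inclusion shows that $F^n\to[1:0:0]$ uniformly on $D_0'\times D_{-1}'$. Hence $J\ne\mathbb C^2$. The second shows that the closed set $P=\bigcup_kD_k\times D_{k-1}$ is backward invariant. We will find $f\in\mathcal F$ with $\mathbb C^2\setminus P\subset J$.

**Orbits leave the constrained region.** Let $B$ be a ball disjoint from $P$. Choose $R$ so that the circle $|z|=R$ misses all the $D_k$, and put $\Sigma=\overline D(0,R)\cup\bigcup_kD_k$. We claim that, for each $f\in\mathcal F$, some orbit starting in $B$ has $z_n\notin\Sigma$ for some $n\ge0$.

Since $F$ multiplies volume by $|\delta|^2>1$, the points with bounded forward orbit form a null set. Take $x\in B$ with unbounded orbit, and suppose that $z_n\in\Sigma$ for all $n\geq0$. Then $z_n\in D_k$ for pairs $(n,k)$ with $n\ge1$ and $|k|\to\infty$. Let $b$ be the larger and $b'$ the smaller of $b_{k\pm1}$. Then $b'=o(b)$ and $\varepsilon_k=o(b')$.

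The ratio of two points of $\Sigma$, at least one of which tends to infinity, can accumulate only at $0$, $1$ or $\infty$. Since $|\delta|>1$, it cannot tend to $-\delta$. So (10) forces $z_{n\pm1}=O(b)$, and each of $z_{n\pm1}/b$ is close to $0$ or $1$.

The numbers $0,1,\delta,1+\delta$ are distinct. So (10) shows that whichever of $z_{n\pm1}$ corresponds to $b$ lies in the disc centred at $b$. The radius of that disc is $o(b')$. By (10) again, the other point equals $b'(1+o(1))$, so it lies in the disc centred at $b'$.

Thus $F^{n+1}(x)\in D_{k+1}\times D_k\subset P$. This gives $x\in P$, a contradiction, and proves the claim.

**The Baire argument.** Let $\mathcal O(B,m)\subset\mathcal F$ be the open set of $f$ for which some forward iterate of $F$ has Fubini–Study derivative greater than $m$ somewhere in $B$. We show that it is dense.

Take a strict $f$, a large $R$, and a point $x\in B$ as in the claim. Let $n\geq0$ be minimal with $z_n\notin\Sigma$, and put
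$$\tilde f(z)=f(z)+g(z)(z-z_n)\prod_{0\le i<n}(z-z_i)^2 .$$
By repeated Runge approximation, the entire function $g$ can be made smaller than any prescribed tolerance on each component of $\Sigma$, with $|g(z_n)|$ arbitrarily large. Then $\tilde f\in\mathcal F$, and $\tilde f$ is close to $f$ on $D(0,R)$.

The orbit of $x$ up to time $n+1$ is unchanged, and so is the invertible matrix $DF^n(x)$. But $|\tilde f'(z_n)|$ is arbitrarily large. So the derivative of the $(n+1)$-st iterate at $x$ is arbitrarily large, and we can arrange $\tilde f\in\mathcal O(B,m)$.

By Baire's theorem, some $f$ lies in $\mathcal O(B,m)$ for all $m\in\mathbb N$ and all $B$ in a countable base of $\mathbb C^2\setminus P$. For this map, $\mathbb C^2\setminus P\subset J\ne\mathbb C^2$. ∎
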